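\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Haz}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nb}{\mathcal{N}}

\title{A Short Proof of the Spectral Bound on Influence\\ in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of
Lemonnier, Scaman and Vayatis that bounds the influence in a random graph with
local positive correlation by a function of its Hazard radius. The idea is to
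linearize the inequalities satisfied by the reachability probabilities at the
value of the bound to be proved. The theorem then follows by summing one scalar
inequality over the nodes. The subcritical, critical and supercritical estimates
are obtained by substituting explicit values, and two of them come out slightly
stronger than before. The same scalar inequality yields the bounds for random
sets of influencers.
\end{abstract}

\section{Introduction}

The final size of an epidemic, the outcome of an information cascade and the
cluster of a node in percolation are all described by the set of nodes reachable
from given sources in a random graph. The expected size of this set is called the
\emph{influence} of the sources.

In epidemiology, Draief, Ganesh and Massouli\'e \cite{DGM} bounded the influence
below the threshold given by the spectral radius of the network. For information
cascades, Lemonnier, Scaman and Vayatis \cite{LSV14} found a bound valid in every
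regime, in terms of the spectral radius $\rho$ of a symmetrized \emph{Hazard
matrix}. In \cite{LSV16} they extended it to random graphs with \emph{Local
Positive Correlation} (LPC), and showed that one node among $n$ has influence
$O(\sqrt n)$ for fixed $\rho<1$ and $O(n^{2/3})$ for $\rho$ near $1$. Later work
applied the bound to the control of cascades \cite{SKCV}, or derived other bounds
for independent edges \cite{LKAK,AKL}. In percolation, Christoph, Morawski and
Wigderson \cite{CMW} recently studied both sides of the spectral threshold for
homogeneous bond percolation on finite graphs. We know of no proof of the full
theorem other than the one developed in \cite{LSV14,LSV16}.

In the present work, we simplify that proof. We keep two of its ideas: a local
inequality for the vector $z$ of reachability probabilities, and the use of $z$ as
a test vector for the Hazard matrix. In \cite{LSV16}, a weighted Jensen inequality
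is then applied. This introduces a second unknown, a weighted mean of $z$, which
is coupled to the influence by the Cauchy--Schwarz inequality and eliminated by
contradiction. We take a tangent line at the \emph{target} value instead of at an
unknown mean. The problem becomes linear in the influence, and these three steps
are replaced by one line, Eq.~\eqref{eq:oneline}. Any value satisfying an explicit
inequality can serve as the target, so the analysis of implicit functions that
\cite{LSV16} needs for the three regimes disappears too. The tangent line device
is folklore, and our contribution is its use here.

Tab.~\ref{tab:summary} compares the two arguments. The proof of the main theorem
consists of Lemmas \ref{lem:fkg}, \ref{lem:tangent} and \ref{lem:local} and two
displayed lines, and it invokes no outside result.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.3}
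\begin{tabular}{|l|p{5.2cm}|p{4.5cm}|}
\hline
\textbf{Step} & \textbf{In \cite{LSV16}} & \textbf{Here}\\
\hline\hline
Local inequality & Perturbed graph, two lemmas on it, FKG inequality
 & FKG inequality, used directly\\
\hline
Global bound & Weighted Jensen, Cauchy--Schwarz, contradiction in two unknowns
 & One scalar inequality, summed over the nodes\\
\hline
Three regimes & Differential inequality and concavity for implicit functions
 & Substitution of explicit values\\
\hline
\end{tabular}
\caption{Summary of the two proofs.}
\label{tab:summary}
\end{table}

Sec.~\ref{sec:model} sets up the model, and Sec.~\ref{sec:bounds} states the
bounds. Sec.~\ref{sec:applications} checks the hypotheses for percolation,
epidemics and cascades. The bounds are proved in Appendices \ref{app:tangent} and
\ref{app:proofs}.

\section{Random graphs, Hazard matrix, influence and LPC property}\label{sec:model}

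This section collects the definitions of \cite{LSV16} and the one consequence of
positive correlation that we need.

\subsection{Setup}

A random graph $G(n,A)$ on $[n]=\{1,\dots,n\}$ is given by a random matrix
$A\in\{0,1\}^{n\times n}$, where $A_{ij}=1$ means that the directed edge $(i,j)$ is
present. We put $p_{ij}=\E(A_{ij})$. Monotonicity always refers to the
coordinatewise order. Throughout the paper,
\[
L(x)=-\ln(1-x),\qquad 0\le x<1 .
\]

\subsection{Hazard characteristics of random graphs}

\begin{definition}[\textbf{Hazard matrix and radius}]
The \emph{Hazard matrix} has entries $\Haz_{ij}=L(p_{ij})$. The \emph{Hazard
radius} $\rho$ is the largest eigenvalue of $(\Haz+\Haz^\top)/2$.
\end{definition}

We assume that all $p_{ij}<1$, since otherwise $\rho=\infty$ and the bounds are
void. We also assume $\rho>0$, since otherwise the graph has no edges. The only
property of $\rho$ that we use is
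\begin{equation}\label{eq:rayleigh}
x^\top\Haz x\le\rho\sum_i x_i^2\qquad\text{for all }x\in\mathbb{R}^n .
\end{equation}

\begin{definition}[\textbf{Hazard function}]
For $r\ge0$ and $b>0$, let $\gamma(r,b)$ be the unique solution in $(0,1)$ of
$L(x)=rx+b$. Its limit as $b\downarrow0$ is written $\gamma_0(r)$. This is the
largest solution in $[0,1)$ of $L(x)=rx$, and it is positive exactly when $r>1$.
\end{definition}

\subsection{Reachability and influence}

\begin{definition}[\textbf{Influence}]
For a set $\I\subset[n]$ of \emph{influencers}, let $R(\I)$ consist of $\I$ and all
the nodes that can be reached from $\I$ by a directed path of present edges. The
\emph{influence} of $\I$ is $\sigma(\I)=\E|R(\I)|$.
\end{definition}

\subsection{Random graphs with Local Positive Correlation (LPC)}

Let $\Nb_{ij}=\{(j,i)\}\cup\{(k,l):k=i\text{ or }l=j\}$, and let $A_{-ij}$ be the
family of all edge variables other than $A_{ij}$.

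\begin{definition}[\textbf{LPC}]
The random graph $G(n,A)$ has \emph{Local Positive Correlation} if, for all $i,j$:
\begin{itemize}
\item[(H1)] $A_{ij}$ and $A_{kl}$ are independent for each $(k,l)\notin\Nb_{ij}$;
\item[(H2)] the map $x\mapsto\E(A_{ij}\mid A_{-ij}=x)$ is non-decreasing on
$\{0,1\}^{n^2-1}$.
\end{itemize}
\end{definition}

The map in (H2) is well defined when the law of $A$ has full support. Other laws
are treated in \cite{LSV16} as limits of full-support laws satisfying (H2), and we
take this as the meaning of (H2) for them. Some such convention is necessary: the
theorem is false if the map may be chosen freely on null events.

\begin{example}
Let $n=5$ and let $B$ be a fair bit. Put $A_{15}=A_{25}=B$ and
$A_{35}=A_{45}=1-B$, with no other edges. Then (H1) holds. Each $A_{ij}$ is zero or
equal to another edge variable, so its conditional expectation has a
non-decreasing version. Yet $\sigma(\{1,2,3,4\})=5$, whereas $\rho=\ln2$ is finite
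and the bound of Theorem~\ref{th:main} is less than $5$.
\end{example}

We use (H2) only through a weaker property, which needs no convention. The matrix
$A$ is \emph{associated} \cite{EPW} if $\Cov(f(A),g(A))\ge0$ for all non-decreasing
$f$ and $g$. The next lemma is the FKG inequality \cite{FKG,Holley}. We include the
standard inductive proof for completeness.

\begin{lemma}[\textbf{FKG inequality}]\label{lem:fkg}
Under (H2), $A$ is associated.
\end{lemma}

\begin{proof}
Association is preserved by limits, so assume full support. We use induction on
the number of variables, the empty family being trivial. Fix a variable $A_e$, and
let $\mu_0,\mu_1$ be the laws of the others given $A_e=0,1$. Both satisfy (H2), so
both are associated. The density $w=\mu_1/\mu_0$ is proportional to $\pi/(1-\pi)$,
where $\pi(x)=\E(A_e\mid A_{-e}=x)$, so $w$ is non-decreasing. Hence, for
non-decreasing $f$,
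\[
\E_{\mu_1}f(1,\cdot)\ \ge\ \E_{\mu_1}f(0,\cdot)\ =\ \E_{\mu_0}\big(w\,f(0,\cdot)\big)
\ \ge\ \E_{\mu_0}f(0,\cdot).
\]
Thus $\E(f\mid A_e)$ is non-decreasing in the bit $A_e$, and the same holds for a
second non-decreasing function $g$. Both terms of
$\Cov(f,g)=\E\Cov(f,g\mid A_e)+\Cov(\E(f\mid A_e),\E(g\mid A_e))$ are therefore
non-negative.
\end{proof}

\section{Nonasymptotic upper bounds on the influence}\label{sec:bounds}

In all the statements below, $G(n,A)$ is an LPC random graph or, more generally,
any random graph that satisfies (H1) and is associated. When there are $n_0$
influencers, we leave aside the trivial cases $n_0\in\{0,n\}$, in which
$\sigma(\I)=n_0$, and we write
\[
a=\frac{n_0}{n-n_0}.
\]

\subsection{Deterministic (worst-case) scenario}

The main result is Theorem 1 of \cite{LSV16}, in a form that is easier to apply.

\begin{theorem}\label{th:main}
Let $\I$ be any set of $n_0$ influencers. If $t\in(0,1)$ satisfies
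\begin{equation}\label{eq:target}
t\,\big(L(t)-\rho t\big)\ \ge\ \rho a ,
\end{equation}
then
\[
\sigma(\I)\ \le\ n_0+t\,(n-n_0).
\]
In particular, this holds for $t=\gamma_1$, the smallest solution in $[0,1]$ of
\begin{equation}\label{eq:gamma1}
\gamma_1-1+\exp\Big(-\rho\gamma_1-\frac{\rho a}{\gamma_1}\Big)=0 .
\end{equation}
\end{theorem}

Eq.~\eqref{eq:gamma1} is the equality case of Eq.~\eqref{eq:target}. Its solutions
lie in $(0,1)$, and there is one because the left side of Eq.~\eqref{eq:target}
varies continuously from $0$ to $+\infty$. Explicit choices of $t$ give the three
regimes.

\begin{corollary}\label{cor:regimes}
Let $\delta=(a/4)^{1/3}$ and $\gamma_0=\gamma_0(\rho)$. For $\rho\ne1$, let
$c=\sqrt{\frac{\rho(1-\gamma_0)}{1-\rho(1-\gamma_0)}}$. Then
\[
\sigma(\I)\le n_0+
\begin{cases}
\sqrt{\dfrac{\rho}{1-\rho}}\,\sqrt{n_0(n-n_0)}, & \text{if }\rho<1,\\[2.5ex]
3\cdot4^{-1/3}\,n_0^{1/3}(n-n_0)^{2/3}, & \text{if }\rho\le1+\delta,\\[1.5ex]
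\gamma_0\,(n-n_0)+\min\Big\{c\sqrt{n_0(n-n_0)},\ \dfrac{c^2n_0}{\gamma_0}\Big\},
 & \text{if }\rho>1 .
\end{cases}
\]
\end{corollary}

\begin{remark}
This contains Corollary 1 of \cite{LSV16}. The critical constant there is
$2^{4/3}\approx2.52$, against $3\cdot4^{-1/3}\approx1.89$ here. For fixed $\rho>1$
and $n_0$, the second term of the minimum lowers the error from $O(\sqrt n)$ to
$O(1)$.
\end{remark}

\subsection{Random influencer sets}

The same method gives Theorems 2 and 3 of \cite{LSV16}. In both, $\I$ is
independent of $A$.

\begin{theorem}\label{th:uniform}
If $\I$ is uniform among the subsets of $[n]$ of size $n_0$, then
\[
\E\,\sigma(\I)\le n_0+\gamma(\rho,\rho a)\,(n-n_0).
\]
\end{theorem}

\begin{theorem}\label{th:bernoulli}
If the nodes belong to $\I$ independently with probability $q\in(0,1)$, then
\[
\E\,\sigma(\I)\le\gamma\big(\rho,-\ln(1-q)\big)\,n .
\]
\end{theorem}

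\section{Application to percolation, epidemiology and information cascades}
\label{sec:applications}

The models studied in \cite{LSV16} need not have full support. They are
nevertheless covered without any approximation, because non-decreasing functions
of independent real random variables are associated \cite{Harris,EPW}.

\begin{proposition}
The bounds of Sec.~\ref{sec:bounds} hold for the following random graphs, where
$\mathcal{E}$ is a fixed set of edges:
\begin{enumerate}
\item information cascades, in which the $A_{ij}$ are independent;
\item bond percolation, in which $A$ is symmetric and the $A_{ij}$, $i\le j$, are
independent;
\item site percolation, in which $A_{ij}=X_j\mathbf{1}\{(i,j)\in\mathcal{E}\}$ for
independent bits $X_j$;
\item SIR epidemics, in which
$A_{ij}=\mathbf{1}\{(i,j)\in\mathcal{E},\ T_{ij}<D_i\}$ for independent
transmission times $T_{ij}$ and recovery times $D_i$.
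\end{enumerate}
\end{proposition}

\begin{proof}
In each case the edge variables are non-decreasing functions of independent
variables (in the last one, of the $D_i$ and the $-T_{ij}$), so $A$ is associated.
For $(k,l)\notin\Nb_{ij}$, the variables determining $A_{ij}$ are distinct from
those determining $A_{kl}$, which gives (H1).
\end{proof}

\section{Conclusion}

The spectral bound on the influence comes down to a correlation inequality at each
node and a tangent line at the target value. The argument treats all regimes at
once, and serves for both fixed and random influencers. It also shows how little
of the LPC property is used: the edge variables must be associated, and remote
edges must be pairwise uncorrelated.

\appendix

\section{A tangent line inequality}\label{app:tangent}

\begin{lemma}\label{lem:tangent}
Let $r\ge0$, $b>0$ and $t\in(0,1)$ satisfy $L(t)\ge rt+b$. Then there is $C>0$ such
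that
\[
x\,\big(L(x)-rx-b\big)\ \ge\ C\,(x-t)\qquad\text{for all }x\in[0,1).
\]
\end{lemma}

\begin{proof}
The function $\varphi(x)=L(x)-rx-b$ is convex, with $\varphi(0)<0\le\varphi(t)$.
Hence $\varphi'(t)>0$ and $\varphi(x)\ge\varphi'(t)(x-t)$. Multiply by $x$, use
$x(x-t)\ge t(x-t)$, and take $C=t\varphi'(t)$.
\end{proof}

\section{Proofs of the upper bounds on influence}\label{app:proofs}

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:regimes}}

Fix $\I$, and let $z_i=\Prob(i\in R(\I))$. The following local inequality and the
outline of its proof are from \cite{LSV14,LSV16}. Since (H1) only concerns pairs of
edges, the independence step in that outline needs a justification. We supply it
with a covariance comparison that is classical for associated variables (see
\cite{Newman}).

\begin{lemma}\label{lem:local}
For every $i\notin\I$, we have $1-z_i\ge\exp\big(-\sum_j\Haz_{ji}z_j\big)$. In
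other words, $z_i<1$ and $L(z_i)\le\sum_j\Haz_{ji}z_j$.
\end{lemma}

\begin{proof}
For $j\ne i$, let $Y_j$ be the indicator that $j$ is reachable from $\I$ without
visiting $i$. A simple path that ends at $j$ and avoids $i$ has no edge in
$\Nb_{ji}$, so $Y_j$ is a non-decreasing function of the edges outside $\Nb_{ji}$.
Let $S$ be the number of such edges that are present. Adding one of them raises $S$
by $1$ and $Y_j$ by at most $1$, so $S-Y_j$ is non-decreasing. Association and (H1)
give $\Cov(A_{ji},Y_j)\le\Cov(A_{ji},S)=0$, whence $\E(A_{ji}Y_j)\le p_{ji}z_j$.

Node $i$ is reached exactly when $A_{ji}Y_j=1$ for some $j\neq i$. The functions
$1-A_{ji}Y_j$ are non-negative and non-increasing, and so are their products.
Applying association one factor at a time, and then Bernoulli's inequality, we get
\[
1-z_i=\E\prod_{j\ne i}(1-A_{ji}Y_j)\ \ge\ \prod_{j\ne i}(1-p_{ji}z_j)\ \ge\
\prod_{j}(1-p_{ji})^{z_j}=\exp\Big(-\sum_j\Haz_{ji}z_j\Big).\qedhere
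\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
All sums run over $i\notin\I$. By Lemma~\ref{lem:local} and
Eq.~\eqref{eq:rayleigh}, since $z=1$ on $\I$,
\[
\sum z_iL(z_i)\ \le\ z^\top\Haz z\ \le\ \rho n_0+\rho\sum z_i^2 .
\]
Put $b=\rho a/t$, so that $L(t)\ge\rho t+b$ and $\rho n_0=bt(n-n_0)$. By
Lemma~\ref{lem:tangent},
\begin{equation}\label{eq:oneline}
C\sum(z_i-t)\ \le\ \sum z_i\big(L(z_i)-\rho z_i-b\big)\ \le\ \rho n_0-b\sum z_i
\ =\ -b\sum(z_i-t).
\end{equation}
As $C$ and $b$ are positive, $\sum(z_i-t)\le0$, that is,
$\sigma(\I)-n_0\le t(n-n_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
Each bound has the form $n_0+t(n-n_0)$. It is trivial if $t\ge1$, so we need only
check Eq.~\eqref{eq:target} when $t<1$.

Let $\rho\ne1$. The strictly convex function $L(x)-\rho x$ vanishes at $\gamma_0$,
where its slope is $\kappa=(1-\gamma_0)^{-1}-\rho$. This slope is positive: it
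equals $1-\rho$ if $\rho<1$, and for $\rho>1$ the function also vanishes at
$0<\gamma_0$. Note that $\kappa c^2=\rho$. For $t=\gamma_0+s$ with $s>0$, convexity
gives
\[
t\big(L(t)-\rho t\big)\ \ge\ \kappa\,s\,(\gamma_0+s).
\]
The right side is at least $\rho a$ for $s=c\sqrt a$, and also for
$s=c^2a/\gamma_0$ when $\rho>1$. This proves the first and third bounds.

If $\rho\le1+\delta$, take $t=3\delta$. From $L(t)\ge t+t^2/2+t^3/3$ we obtain
\[
t\big(L(t)-\rho t\big)\ \ge\ 9\delta^2\Big(\frac\delta2+3\delta^2\Big)\ \ge\
4\delta^3(1+\delta)\ \ge\ \rho a .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{th:uniform} and \ref{th:bernoulli}}

In both settings each node belongs to $\I$ with the same probability $q$, where
$q=n_0/n$ in Theorem~\ref{th:uniform}. Let $z_i=\Prob(i\in R(\I))$, the probability
now being over both $A$ and $\I$.

\begin{lemma}\label{lem:random}
Let $\theta>0$ satisfy $\Prob(j\in R(\I)\mid i\notin\I)\le\theta z_j$ for all
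$i,j$. Then $\E\,\sigma(\I)\le n\,\gamma(\theta\rho,L(q))$.
\end{lemma}

\begin{proof}
Average Lemma~\ref{lem:local} over $\I$, conditionally on $i\notin\I$. By convexity
of the exponential, $1-z_i\ge(1-q)\exp(-\theta\sum_j\Haz_{ji}z_j)$, that is,
$L(z_i)\le L(q)+\theta\sum_j\Haz_{ji}z_j$. With $t=\gamma(\theta\rho,L(q))$,
Lemma~\ref{lem:tangent} and Eq.~\eqref{eq:rayleigh} give
\[
C\sum_{i=1}^n(z_i-t)\ \le\ \sum_{i=1}^nz_i\big(L(z_i)-\theta\rho z_i-L(q)\big)
\ \le\ \theta\Big(z^\top\Haz z-\rho\sum_{i=1}^nz_i^2\Big)\ \le\ 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
Since $\Prob(i\notin\I)=1-q$, Lemma~\ref{lem:random} applies with
$\theta=1/(1-q)$. Let $y=\gamma(\rho,\rho a)$ and $t=q+(1-q)y$. Then
$\theta t=a+y$, so $L(t)=L(q)+L(y)=L(q)+\theta\rho t$. Hence
$t=\gamma(\theta\rho,L(q))$, and $nt=n_0+y(n-n_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bernoulli}]
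Given $i\notin\I$, the set $\I$ has the unconditional law of $\I\setminus\{i\}$.
Since $R(\I\setminus\{i\})\subset R(\I)$, Lemma~\ref{lem:random} applies with
$\theta=1$.
\end{proof}

\end{document}
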